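\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{\mathcal A}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\xx{\mathbf x}
\def\yy{\mathbf y}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{On the generalized repetition threshold for long periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized repetition threshold $R(k,\ell)$ separates avoidable from unavoidable exponents over $k$ letters when only periods of length at least $\ell$ count. The excess $R(k,\ell)-1$ has been known up to a constant factor. We prove that
$\lim_{\ell\to\infty}\ell\,(R(k,\ell)-1)=1/(\lfloor k/2\rfloor-2)$
for all even $k\ge76$ and all sufficiently large odd $k$, and that $R(k,\ell)-1\sim 2/(k\ell)$ when both parameters grow. We also refute the conjecture of Ilie and Shallit that $R(3,\ell)=1+1/\ell$ for all $\ell\ge2$, by showing that $R(3,\ell)\ge1+(4/3-o(1))/\ell$.
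\end{abstract}

\section{Introduction}

Thue \cite{Thue} showed in 1906 that squares can be avoided over three letters. His theorem has been refined in two classical directions. The first lowers the exponent. Dejean \cite{Dej} conjectured that the least critical exponent of a $k$-ary sequence is $2$, $7/4$, $7/5$ for $k=2,3,4$, and $k/(k-1)$ for $k\ge5$. The proof took the work of many authors; see \cite{Pan,Car,CR,Rao}. The second direction disregards short periods. Entringer, Jackson and Schatz \cite{EJS} avoided all squares of period at least 3 over two letters.

Following a suggestion of Pansiot \cite{Pan}, Ilie, Ochem and Shallit \cite{IS,IOS} combined the two. Their \emph{generalized repetition threshold} $R(k,\ell)$ is the infimum of the numbers $\alpha$ for which some $k$-ary sequence has no factor with a period $p\ge\ell$ and length greater than $\alpha p$. Dejean's problem is the case $\ell=1$. Besides computing some small values, this work proposed a formula for the ternary alphabet \cite[Conjecture 3]{IS}:
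\begin{equation}\label{eq:conj}
R(3,\ell)=1+\frac1\ell\qquad\text{for all }\ell\ge2.
\end{equation}

The best general estimates known to us are
\[
1+\frac{1}{1+\lfloor\frac{3\ell+2}{4}(k-1)\rfloor}\le R(k,\ell)\le1+\frac{c}{k\ell}.
\]
The lower bound is due to Fiorenzi, Ochem and Vaslet \cite{FOV}. The upper bound, with an unspecified constant $c$, was obtained by Rumyantsev \cite{Rum} using the Lov\'asz local lemma.

In this paper we close the gap. We show that $k\ell\,(R(k,\ell)-1)\to2$ as $k,\ell\to\infty$. Moreover, for every even $k\ge76$ and every sufficiently large odd $k$,
\[
R(k,\ell)=1+\frac{1+o(1)}{(\lfloor k/2\rfloor-2)\,\ell}\qquad(\ell\to\infty).
\]
For three letters we prove $R(3,\ell)\ge1+(4/3-o(1))/\ell$, so \eqref{eq:conj} fails for all large $\ell$.

Our method comes from the work of Dvo\v r\'akov\'a, Opo\v censk\'a, Pelantov\'a and Shur \cite{DOPS} on balanced sequences. They colour a binary sequence by two cycles of letters that advance at different speeds, so that single letters return early while pairs of letters return late. For the lower bound they follow the traces of letters in the cylindric representation of \cite{SG}, and find that a better exponent would make the traces too rigid. We apply both ideas to blocks of length about $\ell$ in place of single positions. Rumyantsev \cite{Rum} already coloured binary blocks cyclically, with a fixed partition of the alphabet into pairs. In our construction the pairs keep changing.

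\section{Preliminaries}

Let $\A$ be an alphabet of $k$ letters. An \emph{occurrence} of a word $w$ in a sequence $\uu=u_0u_1\cdots$ is an index $i$ with $u_i\cdots u_{i+|w|-1}=w$. We call $\uu$ \emph{$(\ell,T)$-sparse} if any two occurrences $i<j$ of a non-empty word $w$ with $j-i\ge\ell$ satisfy $j-i\ge T|w|$. Let $T(k,\ell)$ be the supremum of those $T$ for which a $k$-ary $(\ell,T)$-sparse sequence exists. A factor with period $p$ and length $p+n$ amounts to two occurrences of a word of length $n$ at distance $p$. Hence
\[
R(k,\ell)=1+1/T(k,\ell).
\]

\subsection{Colourings and mechanical sequences}

The \emph{colouring} of a sequence over $\{\mathtt a,\mathtt b\}$ by sequences $\yy$ and $\yy'$ is obtained by writing the terms of $\yy$, in order, in place of the letters $\mathtt a$, and those of $\yy'$ in place of the letters $\mathtt b$; see \cite{Hub,DOPS}.

Given slopes $\theta_0,\theta_1,\ldots\in[0,1)$, define bits
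\begin{equation}\label{eq:mech}
z_i=\lfloor\theta_0+\dots+\theta_i\rfloor-\lfloor\theta_0+\dots+\theta_{i-1}\rfloor .
\end{equation}
A constant irrational slope gives a Sturmian sequence \cite{MH}. In general, a sum of consecutive bits differs from the sum of their slopes by less than 1. Therefore
\begin{equation}\label{eq:bal}
z_g\cdots z_{g+n-1}=z_h\cdots z_{h+n-1}\quad\Longrightarrow\quad
\Big|\sum_{r=0}^{n-1}(\theta_{h+r}-\theta_{g+r})\Big|<2 .
\end{equation}

\subsection{Limit configurations}

For lower bounds on $R(k,\ell)$ we take $\ell$ as the unit of length and pass to a limit.

\begin{definition}
Let $L>0$. An \emph{$L$-configuration} is a family of closed sets $S_w\subseteq[0,\infty)$, $w\in\A^+$, with the properties below. We say that $w$ \emph{occurs at} $x$ if $x\in S_w$.
\begin{itemize}
\item[(i)] If $w$ occurs at $x$, then so do its non-empty factors.
\item[(ii)] No two points of $S_w$ are at a distance in $[1,L|w|]$.
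\item[(iii)] For each $x\ge0$ there is a sequence with no suffix of the form $v^\omega$, $|v|=2$, all of whose non-empty factors occur at $x$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:limit}
If $\limsup_{\ell\to\infty}T(k,\ell)/\ell>L$, then there is an $L$-configuration over $k$ letters.
\end{lemma}

\begin{proof}
For some $\eta>0$ and infinitely many $\ell$ there is an $(\ell,(1+2\eta)L\ell)$-sparse sequence. Divide its positions by $(1+\eta)\ell$. The distances between occurrences of $w$ then avoid a neighbourhood of $[1,L|w|]$ that does not depend on $\ell$. Every sequence of closed subsets of the line has a subsequence converging in the sense of Kuratowski, possibly to the empty set. By a diagonal argument, we may assume that the scaled sets of occurrences converge for all $w$. The limits $S_w$ satisfy (i) and (ii).

Words of every length occur at each $x$, so K\"onig's lemma gives a sequence all of whose factors occur at $x$. If it ends in $v^\omega$ with $|v|=2$, then $x\in\bigcap_nS_{v^n}$. By (ii), these finitely many intersections are bounded. Moving the origin past them gives (iii).
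\end{proof}

The following consequence of (iii) will be used repeatedly.
\begin{itemize}
\item[(iv)] Suppose that the sequence in (iii) has a suffix over two letters $a,b$. Then $ab$, $ba$ and at least one of $aab$, $bba$ occur at $x$. If $bb$ does not occur at $x$, then $aaba$ does.
\end{itemize}

Let $L\ge2$. By (ii), the relation $|x-y|<1$ is an equivalence on $S_a$ for each letter $a$. The convex hulls of its classes are the \emph{clusters} of $a$. They are closed intervals of length less than 1, separated by \emph{gaps} of length greater than $L$. They play the part of the trace of $a$ in \cite{DOPS}. The \emph{successor} of a cluster is the next cluster of the same letter.

By (iii), every point lies in at least two clusters. A point lying in exactly two is a \emph{pair point}, and these two clusters are said to \emph{touch}. Property (iv) applies at every pair point.

\section{Lower Bounds on the Threshold}

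We start with a counting bound that is uniform in both parameters.

\begin{proposition}\label{p:count}
For $k\ge4$ and $\ell\ge1$ we have $T(k,\ell)\le k(\ell/2+\sqrt\ell)$.
\end{proposition}

\begin{proof}
Consider an $(\ell,T)$-sparse sequence; we may assume $T\ge2\ell$. The occurrences of a word $w$ split into groups of diameter at most $\ell-1$ that are at least $T|w|$ apart. Let $r=\lceil\sqrt\ell\,\rceil$. The windows of length $r$ containing a given letter $a$ have upper density at most $(\ell+r-1)/T$. Those equal to $a^r$ have upper density at most $\ell/(rT)$. Each window contains two distinct letters or is a power of a letter. Hence $2T\le k(\ell+r-1+\ell/r)\le k(\ell+2\sqrt\ell)$.
\end{proof}

The rest of the section is devoted to sharper bounds for fixed $k$.

\begin{theorem}\label{t:lower}
Let $\lambda_k=\limsup_{\ell\to\infty}T(k,\ell)/\ell$. Then
\begin{enumerate}
\item $\lambda_3\le3/4$;
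\item $\lambda_{2M+2}\le M-1$ for every $M\ge3$;
\item $\lambda_{2M+3}\le M-1$ for every sufficiently large $M$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{l:limit}, it suffices in each case to exclude the corresponding configuration.

\subsection{Three letters}

\begin{proof}[Proof of Theorem~\ref{t:lower}, Item 1]
Take a $\frac34$-configuration over $\{0,1,2\}$. The forbidden distances for words of lengths 2, 3, 4 are $[1,\frac32]$, $[1,\frac94]$, $[1,3]$.

The words of length 2 occurring at $x$ form a digraph on the letters. By (iii) it has a directed cycle of length 2 or 3. Suppose it has a 3-cycle. On $x+[1,\frac32]$ the edges of this cycle are absent, so the opposite 3-cycle is present. For the same reason the original cycle is present throughout $x+[2,3]$, contradicting (ii). Thus there are no 3-cycles, and the three closed sets $E_{ab}=S_{ab}\cap S_{ba}$, $a\ne b$, cover $[0,\infty)$.

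Let $\{a,b,c\}=\{0,1,2\}$, and let $O_{ab}\subseteq E_{ab}$ be the open complement of $E_{ac}\cup E_{bc}$. Property (iv) applies on $O_{ab}$. Indeed, the recurrent factors of length 2 of the sequence in (iii) form a strongly connected digraph whose only cycle other than a loop is $a\to b\to a$.

Call a point of $E_{ac}\cap E_{bc}$ a \emph{switch with centre $c$}. If $x\ge2$ is such a switch, then
\begin{itemize}
\item[$(\star)$] $x\pm[1,\frac32]\subseteq O_{ab}$, and neither $aa$ nor $bb$ occurs at $x$.
\end{itemize}
The inclusion follows from (ii). The points $x-1$ and $x+1$ share no word of length 3, so $aab$ occurs at one of them and $bba$ at the other. This gives the second assertion.

No set $E_{ab}$ contains the connected set $[5,\infty)$, so there is a switch $x\ge5$, say with centre $c$. Let $(z^-,y^-)$ and $(z^+,y^+)$ be the components of $O_{ab}$ containing $x-[1,\frac32]$ and $x+[1,\frac32]$. Their closures lie in $E_{ab}$, so their lengths belong to $(\frac12,1)$. Consequently,
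\[
1<z^+-y^-<y^+-y^-<3 .
\]
Each endpoint is a switch with centre $a$ or $b$. If the centre is $a$, then $bb$ is absent near the endpoint by $(\star)$. By (iv) and closedness, $aaba$ occurs at the endpoint. Likewise $bbab$ occurs there if the centre is $b$.

Assume by symmetry that $y^-$ has centre $b$. By (ii), both $z^+$ and $y^+$ have centre $a$. Now $(\star)$ shows that $bc$ occurs at $z^+-\frac32$ and at $y^+-1$. The distance between these points lies in $(1,\frac32)$, a contradiction.
\end{proof}

\subsection{Alphabets of even size}

Fix an $L$-configuration over $k=2M+2$ letters, where $M\ge3$ and $L=M-1$. List the left ends of the clusters as $s_1\le s_2\le\cdots$ and their right ends as $f_3\le f_4\le\cdots$, breaking ties arbitrarily. Note that the second list starts at index 3. Let $\alpha_m$ and $\omega_m$ be the letters of the clusters with left index $m$ and right index $m$, respectively. For $m\ge3$,
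\begin{equation}\label{eq:steps}
s_m\le f_m,\qquad f_{m+2}\le s_m+1 .
\end{equation}
The first inequality holds because points just after $f_m$ lie in two clusters other than the first $m-2$ to end. The second holds because $m$ clusters have ended by $s_m+1$. Further, at least $k+1$ clusters have left index at most $m+2M$ and right index at least $m$. Two of them have the same letter, so
\begin{equation}\label{eq:cap}
s_{m+2M}>f_m+L .
\end{equation}

We now use a form of Pansiot's encoding \cite{Pan}. By \eqref{eq:steps} and \eqref{eq:cap}, we have $s_{m+2M-2}\le f_m+L$ and $s_{m+2M-1}>f_m$. Hence exactly $k-1$ clusters have left index at most $m+2M-2$ and right index at least $m$, and their letters are distinct. Let $\zeta_m$ be the missing letter. Passing from $m$ to $m+1$, there are two possibilities:
\[
(\alpha_{m+2M-1},\zeta_{m+1})=(\omega_m,\zeta_m)\quad\text{or}\quad(\zeta_m,\omega_m).
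\]
In the first case we call $m$ \emph{early}; then $s_{m+2M-1}>f_m+L$. The equality
\begin{equation}\label{eq:pair}
\{\omega_m,\omega_{m+1}\}=\{\alpha_n,\alpha_{n+1}\}
\end{equation}
holds with $n=m+2M-1$ if $m$ and $m+1$ are both early. It holds with $n=m+2M$ if neither $m$ nor $m+2$ is early.

\begin{lemma}\label{l:pair}
If $m\ge4$ and \eqref{eq:pair} holds with $n\in\{m+2M-1,m+2M\}$, then $f_{m+2}\le f_{m-1}+1$ or $s_{n+2}\le s_{n-1}+1$.
\end{lemma}

\begin{proof}
Suppose not, and put $x=f_{m+2}-1$, $y=s_{n-1}+1$. Points of $(f_{m-1},x)$ lie only in the clusters with right indices $m,m+1$. Points of $(y,s_{n+2})$ lie only in those with left indices $n,n+1$. By (iv) and closedness, $\omega_m\omega_{m+1}$ occurs at $x$ and at $y$. Moreover, $x\le f_m$ and $y\ge s_{n+1}$. Thus
\[
L<y-x\le s_{m+2M}-s_{m+2}+2\le M+1\le2L,
\]
contradicting (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}, Item 2]
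We consider only large indices. Suppose that $s_{j+3}\le f_j+1$ for some $j$. By \eqref{eq:steps},
\[
s_{j+2M-3}\le f_j+L-1\le f_{j-2}+L,\qquad s_{j+2M-1}\le f_j+L .
\]
So neither $j-2$ nor $j$ is early. Lemma~\ref{l:pair} gives $f_j\le f_{j-3}+1$ or $s_{j+2M}\le s_{j+2M-3}+1$. These contradict \eqref{eq:cap} for $m=j-3$ and $m=j$, respectively.

Hence no such $j$ exists. Either conclusion of Lemma~\ref{l:pair} would provide one. Therefore no two consecutive indices are early, while at least one of $m,m+2$ is always early. This is impossible: some index is early, and then neither of its neighbours is.
\end{proof}

\subsection{Alphabets of odd size}

Now fix an $L$-configuration over $k=2M+3$ letters, with $L=M-1$. Below, $\Lambda$ is a large absolute constant and $M$ is large in terms of $\Lambda$. The constants in $O(\cdot)$ depend on neither. We discard $O(1)$ indices at the ends of a range without mention.

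A cluster of $a$ is \emph{heavy} if it meets $S_{aa}$, and \emph{light} otherwise. By (iv), two light clusters never touch. At a pair point of a heavy cluster of $a$ and a light cluster of $b$, the word $aab$ occurs.

\begin{lemma}\label{l:windows}
There is $x\ge0$ such that each of the four \emph{windows} $[x+jM,x+jM+\Lambda]$, $0\le j\le3$, has the following properties. Every cluster meeting it has a successor of the opposite weight. Its heavy clusters $A_i$ and light clusters $B_i$ can be numbered from left to right so that $A_i$ touches $B_i$.
\end{lemma}

\begin{proof}
Consider the $n$ clusters in $[0,X]$, with $X\to\infty$. Their total length is at least $2X-o(X)$, so their gaps have total length at most $(2M+1)X+o(X)$. Hence $2X-o(X)\le n\le2X+O(X/M)$, and the gaps exceed $L$ by at most $3X+o(X)$ in total. By (ii) applied to the words $aa$, there are at most $X+O(X/M)$ heavy clusters. It follows successively that each of these quantities is $O(X/M)$:
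\begin{itemize}
\item the sum of $1-|C|$ over the clusters $C$, and the measure of the points that are not pair points;
\item the measure of the points not lying in exactly one heavy and exactly one light cluster, since each pair point lies in a heavy cluster;
\item the number of heavy clusters with a heavy successor, since such a gap exceeds $2L-2$;
\item the number of light clusters with a light successor, since there are $X+O(X/M)$ clusters of each weight.
\end{itemize}
By averaging, some $x$ gives four windows in which all successors have the opposite weight, all clusters are longer than $1-\frac1{100\Lambda}$, and the exceptional points have measure below $\frac1{100\Lambda}$. In such a window the ends of $A_i$ and $B_i$ are within $\frac1{10}$ of those of $[\alpha+i,\alpha+i+1]$ and $[\beta+i,\beta+i+1]$, for some $\alpha,\beta$. Choose the numbering with $|\alpha-\beta|\le\frac12$. Then $A_i\cap B_i$ contains a pair point.
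\end{proof}

Write $Q_i=\{A_i,B_i\}$ and fix a pair point $o_i\in A_i\cap B_i$. The clusters of $Q_j$ lie to the left of $o_i$ for $j<i$, and to the right for $j>i$. We distinguish two kinds of ranges of indices.
\begin{itemize}
\item A range is \emph{staggered} if, possibly after shifting the numbering of the light clusters, each $B_i$ touches both $A_i$ and $A_{i+1}$. We then use the shifted numbering. Here $A_i$ begins before $B_i$ begins and ends before $B_i$ ends.
\item A range is \emph{aligned} if for every $C\in Q_i$ in it there are integers $t,t'\ge0$, with $Q_{i+t}$ and $Q_{i-t'}$ in the window, such that both clusters of $Q_{i+t}$ end by $\max C+t$, and neither cluster of $Q_{i-t'}$ begins before $\min C-t'$.
\end{itemize}

\begin{lemma}\label{l:ranges}
Each window splits into at most five ranges, each staggered or aligned.
\end{lemma}

\begin{proof}
Take the least $i$, if any, such that some $C\in Q_i$ admits no $t$. For small $\eta>0$, each point $c_t=\max C+t+\eta$ precedes the right end of a cluster of $Q_{i+t}$. No cluster contains two of these points.

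We have $c_0>o_i$. Suppose inductively that $c_t>o_{i+t}$. Then $c_t$ lies in a cluster of $Q_{i+t}$. It does not lie in the other one, which is $C$ or contains $c_{t-1}$. So it also lies in a cluster of $Q_{i+t+1}$, and therefore $c_{t+1}>o_{i+t+1}$. This shows that $c_t$ is a pair point joining $Q_{i+t}$ to $Q_{i+t+1}$, and that $c_{t+1}$ lies in the remaining cluster of $Q_{i+t+1}$.

If $c_t\in B_{i+t}$, then $c_t\in A_{i+t+1}$, as light clusters do not touch, and so $c_{t+1}\in B_{i+t+1}$. Thus the points $c_t$ first join $A_j$ to $B_{j+1}$ and, after at most one change, join $B_j$ to $A_{j+1}$. The indices from $i$ onwards therefore form at most two staggered ranges. The argument for $t'$ is symmetric, and the remaining indices form an aligned range.
\end{proof}

Choose subintervals of length $\Lambda/20$, in the same position in all four windows, each within a single range. Put $\epsilon=1$ for a staggered range and $\epsilon=0$ for an aligned one.

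Consider a \emph{step} from one subinterval to the next, and mark the objects of the latter by primes. The number of clusters contained in $(o_i,o'_j)$ equals $\kappa+2(j-i)$ for a constant $\kappa$. An interval of length $L$ meets between $2L$ and $k$ clusters. So, numbering from the left ends and then shifting by $O(1)$, we may assume $\kappa\in\{2M-4,2M-3\}$.

Let the successors of $A_i$ and $B_i$ be $B'_{i+p_i}$ and $A'_{i+q_i}$. We set $p_i$ or $q_i$ to $\infty$ if the successor lies beyond the subinterval. Define
\[
x_i=\kappa+2p_i+\epsilon+\epsilon'-2M,\qquad y_i=\kappa+2q_i-2M,\qquad E=2+\epsilon+\epsilon'.
\]

\begin{lemma}\label{l:comb}
We have $x_i,y_i\ge0$. If $y_i=0$, then $(o_i,o'_{i+q_i})$ contains at least $M$ heavy clusters. If $x_i=0$, then $(o_i,o'_{i+p_i})$ contains at least $M-\epsilon'$ heavy clusters.
\end{lemma}

\begin{proof}
Let $C\in Q_i$ have successor $C'\in Q'_j$. Take $t$ for $C$ and $t'$ for $C'$ from the definition of an aligned range, using the value 0 in a staggered range. Choose the points $o_{i+1},\dots,o_{i+t}$ and $o'_{j-t'},\dots,o'_{j-1}$. Add $M-t-t'$ points spaced by 1 in $(\max C+t,\min C'-t')$, an interval longer than $M-1-t-t'$.

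No cluster contains two of these $M$ points, so they meet at least $2M$ clusters. All of these are contained in $(o_i,o'_j)$, with two possible exceptions: $B_i$, when $\epsilon=1$ and $C=A_i$, and $A'_j$, when $\epsilon'=1$ and $C'=B'_j$. The number of available clusters is thus $2M+x_i$ for $C=A_i$ and $2M+y_i$ for $C=B_i$. If it equals $2M$, then every chosen point is a pair point and so lies in a heavy cluster.
\end{proof}

The next lemma shows that the traces are rigid.

\begin{lemma}\label{l:rigid}
After $O(1)$ indices are removed, the pair $(x_i,y_i)$ is constant on each remaining interval of indices, and equals $(E,0)$ or $(0,E)$.
\end{lemma}

\begin{proof}
The two clusters of $Q_j$ and the $\kappa$ clusters in $(o_j,o'_j)$ have distinct letters. Otherwise a gap between two of them would contain $M$ points spaced by 1 and meet $2M$ other clusters, whereas only $\kappa+4\le2M+1$ clusters meet $[o_j,o'_j]$.

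Each $A_i$ with $i<j\le i+p_i$ and each $B_i$ with $i<j\le i+q_i$ carries one further letter. So there are at most $2M+1-\kappa$ such clusters. Summing over the $n$ values of $j$ gives
\[
\sum_i\big(\min(p_i,10)+\min(q_i,10)\big)\le(2M+1-\kappa)n+O(1),
\]
and hence
\begin{equation}\label{eq:mean}
\sum_i\big(\min(x_i,10)+\min(y_i,10)\big)\le En+O(1).
\end{equation}

Let $(\xi_t)$ be the sequence $x_0,y_0,x_1,y_1,\dots$. Its finite terms satisfy the following conditions.
\begin{itemize}
\item[(a)] $x_i\equiv\kappa+E$ and $y_i\equiv\kappa\pmod2$.
\item[(b)] $\xi_{t+2}\ne\xi_t-2$, because distinct clusters have distinct successors.
\item[(c)] $y_i-x_i\ne-\epsilon\pm\epsilon'$. If $\epsilon=1$, then also $x_{i+1}-y_i\ne-1\pm\epsilon'$.
\end{itemize}
For (c), recall that $A'_g$ touches $B'_h$ when $g-h\in\{0,\epsilon'\}$. A violation of (c) would thus give two touching clusters with touching successors. A word of length 2 would recur at a distance in $[1,M+\Lambda]$, contradicting (ii).

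We split $(\xi_t)$ into groups, each of mean at least $E/2$. By \eqref{eq:mean}, all but $O(1)$ groups have mean exactly $E/2$.
\begin{itemize}
\item $\epsilon=0$. Use the groups $(x_i,y_i)$. By (a) and (c), finite entries differ by at least $E$. So the groups of mean $E/2$ are $(E,0)$ and $(0,E)$. By (a) and (b), these two cannot be adjacent.
\item $\epsilon=1$, $\epsilon'=0$. Group each term for which (a) prescribes odd parity with the next term. By (c), $(1,0)$ is excluded, and the groups of mean $\frac32$ are $(3,0)$ and $(1,2)$. By (b) and (c), neither can follow $(1,2)$. So all but $O(1)$ groups are $(3,0)$.
\item $\epsilon=\epsilon'=1$. By (a) and (c), a term $\xi_t\le1$ has $\xi_{t-1}\ge\xi_t+4$. Group these two terms, and leave all others single. The groups of mean 2 are $(4,0)$ and $(2)$. By (b) and (c), neither can precede $(2)$. So all but $O(1)$ groups are $(4,0)$.\qedhere
\end{itemize}
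\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}, Item 3]
As $\Lambda$ is large, there is a long interval of indices on which each of the three steps has a constant \emph{type}, $(E,0)$ or $(0,E)$. We work near its middle. There $p_i,q_i=O(1)$ are constant. Their difference $p_i-q_i$ is 1 for type $(E,0)$ and $-1-\epsilon-\epsilon'$ for type $(0,E)$.

Take two consecutive steps, through ranges with parameters $\epsilon,\epsilon',\epsilon''$. Renumber so that the successive clusters of one letter are $B_i,A'_i,B''_i$. The second successor of $A_i$ is then $A''_{i+D}$, where $D$ is the value of $p_i-q_i$ in the first step minus its value in the second.

If the types agree, then $D=0$ or $D=\epsilon''-\epsilon$. When $D\ge0$, the clusters $A_0,B_0$ touch and so do their second successors. When $D=-1$, the same holds for $A_1,B_0$. Thus a word $aab$ recurs at a distance in $[1,2M+\Lambda]\subseteq[1,3L]$, which is impossible.

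So the types alternate, and we may choose the two steps to have type $(E,0)$ followed by type $(0,E)$. Then $D=2+\epsilon'+\epsilon''$. Count the heavy clusters in $J=(o_0,o''_{D+1})$. Lemma~\ref{l:comb} gives $M$ of them in $(o_0,o'_0)$ and $M-\epsilon''$ in $(o'_0,o''_0)$. Together with $A'_0$ and $A''_0,\dots,A''_D$, this makes $2M+4+\epsilon'>k$.

Two of these clusters have the same letter $a$, and their points in $S_{aa}$ are more than $2L$ apart. Since $|J|=2M+O(1)$, the earlier one is $A_i$ with $1\le i=O(1)$. But the next heavy cluster of its letter is $A''_{i+D}$, which is not contained in $J$. This contradiction completes the proof.
\end{proof}

\section{Sequences Reaching the Lower Bound}

\begin{theorem}\label{t:upper}
For $k\ge76$ and $\ell\ge22$ we have $T(k,\ell)\ge(\lfloor k/2\rfloor-2)(\ell-4)$.
\end{theorem}

Put $M=\lfloor k/2\rfloor-1\ge37$, $N=2M+1$ and $P=N(M+2)$. We construct a sequence $\xx=W_0W_1\cdots$ over $2M+2$ letters in which each block $W_n$ uses two letters. A colouring selects the letters, and a mechanical sequence arranges them.

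\subsection{The letters of the blocks}

Let $\vv$ be the colouring of $(\mathtt b^M\mathtt a^{M+1})^\omega$ by the cycles $(a_0\cdots a_{M+1})^\omega$ and $(b_0\cdots b_{M-1})^\omega$. With the subscripts of $a$ taken modulo $M+2$,
\[
v_{tN+r}=b_r\quad(0\le r<M),\qquad v_{tN+M+r}=a_{r-t}\quad(0\le r\le M).
\]
We use these formulas for negative $t$ too. The \emph{major} letter of block $n$ is $v_n$, and its \emph{minor} letter is $v_{n-M}$. Each block is also declared \emph{wide} or \emph{narrow}. For $0\le r<M$ the data are:
\[
\begin{array}{c|c|c|c}
n&\text{major}&\text{minor}&\text{wide if}\\\hline
tN+r&b_r&a_{r+2-t}&t\text{ is even}\\
tN+M+r&a_{r-t}&b_r&t\text{ is odd}\\
tN+2M&a_{-2-t}&a_{-t}&t\text{ is odd}
\end{array}
\]

\begin{lemma}\label{l:skeleton}
Let the indices of two blocks differ by $D>0$.
\begin{enumerate}
\item If they have the same major letter, then $D\in\{N,N+1\}$ or $D\ge3M+2$. The latter holds if both are wide.
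\item If they share a letter, then $D\ge M$.
\item They have the same major and the same minor letter if and only if $P\mid D$.
\item If they have the same letters with the roles exchanged, then either $D=3M+2$ and one of them is wide, or $D\ge4M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\vv$, the letter $b_r$ returns after $N$ steps. The letter at $tN+M+r$ returns after $N+1$ steps if $r<M$, and after $3M+2$ steps if $r=M$. A return after $N$ or $N+1$ steps changes the parity of $t$. This proves Item 1. Item 2 follows, because a letter is minor exactly $M$ blocks after it is major. Item 3 is read from the table.

In Item 4 the indices are $tN+M+r$ and $t'N+r$ with $t'\equiv t+2\pmod{M+2}$. If $t'=t+2$, then $D=3M+2$ and exactly one block is wide. Otherwise $D\ge P-3M-2\ge4M$.
\end{proof}

\subsection{The contents of the blocks}

A block with major letter $x$ and minor letter $y$ has the form
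\[
W_n=xy\,c_1c_2\cdots c_j\,x,
\]
where each \emph{codeword} $c_i$ encodes one bit. The bit 0 is encoded by $xxy$. The bit 1 is encoded by $xxxy$ in a wide block and by $xyxxy$ in a narrow block. We add codewords until $|W_n|\ge\ell-4$. Thus $\ell-4\le|W_n|\le\ell$ and $j\ge3$.

The blocks are filled in order with the bits $z_0,z_1,\dots$ of \eqref{eq:mech}. A bit placed in block $n$ has the slope
\[
\big\{\lfloor n/P\rfloor\,\varphi\big\},\qquad\varphi=\tfrac{\sqrt5-1}{2},
\]
where braces denote the fractional part. This defines $\xx$ recursively.

Fix two occurrences of a non-empty word $w$ in $\xx$ at distance at least $\ell$. The two copies of each letter of $w$ lie in different blocks. Let $D$ be the largest difference between the indices of two such blocks. The distance between the occurrences exceeds $(D-1)(\ell-4)$, so we need to prove
\begin{equation}\label{eq:goal}
D-1\ge(M-1)|w|.
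\end{equation}
A \emph{junction} is a factor of length 2 that straddles two blocks. Both its letters are major. We call the occurrences \emph{synchronized} if their junctions are in the same places and $P\mid D$.

\begin{proposition}\label{p:short}
If the occurrences are not synchronized, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
All items refer to Lemma~\ref{l:skeleton}. Item 2 settles $|w|=1$.

Suppose that $|w|\ge2$ and neither occurrence contains a junction. If $w$ is a power of a letter, then it is a square of the major letter of both blocks, or a cube with both blocks wide. Item 1 applies. Otherwise the blocks have the same two letters, and by Item 3 their roles are exchanged. Minor letters are isolated, so $w$ is alternating. An alternating factor of a block is a factor of $xyxyx$, and of $xyx$ if the block is wide. Hence $|w|\le4$, and $|w|\le3$ if a block is wide. Item 4 applies.

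Now suppose that an occurrence contains a junction. If $|w|=2$, then some letter of $w$ is major in both occurrences, so $D\ge N$ by Item 1.

Adjacent blocks have no common letter. The factors of length 4 that contain a junction therefore have the distinguishable forms
\[
xyx|x',\qquad yx|x'y',\qquad x|x'y'x',
\]
and none occurs within a block. So for $|w|\ge4$ the junctions are in the same places. Whenever this holds and $|w|\ge3$, the word $w$ shows both letters of some block, with the major one next to a junction. The occurrences would then be synchronized by Item 3.

It remains to treat $|w|=3$. Then $w$ has three distinct letters, and its occurrences split as $w_1w_2|w_3$ and $w_1|w_2w_3$. The letter $w_2$ is major in both, say in blocks $n$ and $n'$ respectively. We have
\[
w_3=v_{n+1}=v_{n'-M},\qquad w_1=v_{n-M}=v_{n'-1}.
\]
If $|n-n'|\in\{N,N+1\}$, one of these equalities repeats a letter of $\vv$ at a distance between $M$ and $M+3$, contrary to Item 1. Hence $D\ge3M+2$.
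\end{proof}

\begin{proposition}\label{p:long}
If the occurrences are synchronized and $D=sP$, then $|w|\le80s$.
\end{proposition}

\begin{proof}
Corresponding blocks have the same major and minor letters. Cut $\xx$ at both ends of every codeword. The cuts follow exactly those minor letters $y$ that do not end a factor $yxy$. So the two occurrences have the same cuts from their third letter on. Between consecutive cuts lies a codeword or a connector $xx'y'$, and at least three codewords separate two connectors.

Thus, apart from a prefix of length at most 7 and a suffix of length at most 4, both occurrences consist of the same $n$ codewords and at most $1+n/3$ connectors. In particular, $|w|\le6n+14$.

A codeword determines its bit, so $z_g\cdots z_{g+n-1}=z_h\cdots z_{h+n-1}$ for the corresponding indices $g<h$. Each difference $\theta_{h+r}-\theta_{g+r}$ has the form $\{(t+s)\varphi\}-\{t\varphi\}$, and so equals $\{s\varphi\}$ or $\{s\varphi\}-1$. Let $\mu<\frac12$ and $1-\mu$ be the absolute values of these two numbers.

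By \eqref{eq:bal}, the value of modulus $1-\mu$ cannot be taken for four consecutive $r$. Each $t$ is used for at least $3P$ consecutive bits. So this value can be taken only for the first three and the last three $r$. Applying \eqref{eq:bal} to the other indices gives $(n-6)\mu<2$.

If $p$ is the integer nearest to $s\varphi$, then
\[
1\le|p^2+ps-s^2|=|p-s\varphi|\cdot|p-s\varphi+\sqrt5\,s|\le\mu\big(\sqrt5\,s+\tfrac12\big).
\]
Hence $n<2\sqrt5\,s+7$. As $n$ is an integer, $n\le11s$, and $|w|\le66s+14\le80s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
We have $P-1\ge(2M+7)(M-1)\ge80(M-1)$. So \eqref{eq:goal} follows from Proposition~\ref{p:long} for synchronized occurrences, and from Proposition~\ref{p:short} for all others. Therefore $\xx$ is $(\ell,(M-1)(\ell-4))$-sparse.
\end{proof}

Together with Proposition~\ref{p:count} and Theorem~\ref{t:lower}, this gives the announced asymptotics.

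\begin{corollary}\label{c:main}
We have $k\ell\,(R(k,\ell)-1)\to2$ as $\min(k,\ell)\to\infty$. For every even $k\ge76$ and every sufficiently large odd $k$,
\[
\lim_{\ell\to\infty}\ell\,(R(k,\ell)-1)=\frac1{\lfloor k/2\rfloor-2}.
\]
\end{corollary}

\section{Conclusion and Open Problems}

We have found the leading term of $R(k,\ell)-1$ for all large alphabets, and shown that the conjectured ternary formula \eqref{eq:conj} is wrong by a factor of at least $4/3$ in that term. The constant 76 has not been optimized. We have not computed a threshold for odd $k$, and our compactness argument gives no explicit $\ell$ violating \eqref{eq:conj}. The following questions remain.

\begin{itemize}
\item[\bf Q1] From which $k$ onwards does the formula in Corollary~\ref{c:main} hold?
\item[\bf Q2] What is the least $\ell\ge2$ for which \eqref{eq:conj} fails? Does $\ell\,(R(3,\ell)-1)$ converge, and to what value?
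\item[\bf Q3] The data in \cite{IS} suggest $R(4,\ell)=1+1/(\ell+2)$ for small $\ell\ge2$. Does this persist for large $\ell$?
\end{itemize}

\end{document}
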